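# Mod 2 Poincaré series of character stacks of non-orientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Letellier and Rodriguez-Villegas expressed the $E$-series of the generic character stack of a punctured non-orientable surface through a two-variable function built from Macdonald polynomials. This function is known not to compute the rational cohomology of the stack. We prove that it computes the Betti numbers with coefficients in $\mathbb F_2$. The result holds in every rank and for every surface, when the local monodromies have finite order or are Zariski general. For even Euler characteristic these numbers equal the rational Betti numbers of the character stack of an orientable surface. The proof shows that a real curve without real points can be treated as a complex curve whose genus may be a half-integer.

## 1 Introduction

Let $\Sigma$ be the connected sum of $r\ge1$ real projective planes, with $k\ge 1$ marked points. Put $G=\mathrm{GL}_n(\mathbb C)$ and $\sigma(g)={}^tg^{-1}$. Let $\mathcal C=(C_1,\dots,C_k)$ be a *generic* tuple of semisimple conjugacy classes of $G$. This means that $\prod\det C_i=1$ and that, for $0<s<n$, no choice of $s$ eigenvalues from each $C_i$ has product $1$. Following [LRV], we consider
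$$\mathcal U_{\mathcal C}=\Big\{(A_j,X_i)\in G^r\times\prod_i C_i\ \Big|\ \prod_j A_j\sigma(A_j)\prod_i X_i=1\Big\},\qquad \mathcal M_{\mathcal C}=[\mathcal U_{\mathcal C}/G],$$
where $g$ acts by $A_j\mapsto gA_j{}^tg$ and $X_i\mapsto gX_ig^{-1}$.

Let $\mu=(\mu^1,\dots,\mu^k)$ record the multiplicities of the eigenvalues. Put $d_\mu=n^2(r-2+k)+2-\sum_{i,j}(\mu^i_j)^2$ and
$$\Omega=\sum_\lambda\prod_{s\in\lambda}\frac{(z^{2a+1}-w^{2l+1})^r}{(z^{2a+2}-w^{2l})(z^{2a}-w^{2l+2})}\prod_{i=1}^k\tilde H_\lambda(\mathbf x_i;z^2,w^2),$$
$$\mathbb H_\mu(z,w)=(z^2-1)(1-w^2)\langle\operatorname{Log}\Omega,h_\mu\rangle .$$
Here $a,l$ are the arm and leg of the box $s$, the $\tilde H_\lambda$ are the modified Macdonald polynomials, $h_\mu=\prod h_{\mu^i}(\mathbf x_i)$, and $\operatorname{Log}$ is the plethystic logarithm.

By [LRV], the $E$-series of $\mathcal M_{\mathcal C}$ is the value at $t=-1$ of
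$$\frac{(t\sqrt q)^{d_\mu}}{qt^2-1}\,\mathbb H_\mu\Big(t\sqrt q,-\frac1{\sqrt q}\Big).\tag{1.1}$$
That paper raises the possibility that (1.1) is the compactly supported mixed Poincaré series, as conjectured for orientable surfaces in [HLRV]. Scognamiglio [Sc] showed that this is false for rational cohomology. We show that (1.1) gives the correct Betti numbers once the coefficients are changed.

### 1.1 The mod 2 Poincaré series

Write $P(X;t)=\sum_i\dim H^i(X,\mathbb F_2)\,t^i$.

**Theorem 1.1.** *The function $\mathbb H_\mu(z,w)$ has no pole along $w=-1$. If $\mathcal C$ is generic and its eigenvalues are roots of unity, then*
$$P(\mathcal M_{\mathcal C};t)=\frac{t^{d_\mu}}{1-t^2}\,\mathbb H_\mu(t^{-1},-1).$$
*The same formula holds on a dense Zariski open subset of the generic tuples of type $\mu$.*

The proof is completed in §5.4. By Poincaré duality (Remark 3.2), the theorem says that (1.1) at $q=1$ is the compactly supported mod 2 Poincaré series.

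For even $r$, let $\mathcal M'_{\mathcal C}$ be the stack of local systems with local monodromies in $\mathcal C$ on the orientable surface of genus $r/2$. It was observed in [LRV] that the two stacks have the same $E$-series. Comparing Theorem 1.1 with Mellit's theorem [M2] gives a coincidence in each cohomological degree.

**Corollary 1.2.** *If $r$ is even and $\mathcal C$ is as in Theorem 1.1, then for all $i$*
$$\dim H^i(\mathcal M_{\mathcal C},\mathbb F_2)=\dim H^i(\mathcal M'_{\mathcal C},\mathbb Q).$$

Here are three examples.

(i) $n=1$. The group $\mathbb G_m$ acts on $\mathbb G_m^r$ with weight two (in [LRV, §4.2] this action is taken to be trivial). So $\mathcal M_{\mathcal C}=\mathbb G_m^{r-1}\times B(\mathbb Z/2)$. Its rational Poincaré series is $(1+t)^{r-1}$, while $P=(1+t)^r/(1-t^2)$, as the theorem asserts.

(ii) $r=k=1$ and $C_1=\{-I_2\}$. Here $\mathcal M_{\mathcal C}=B\mathrm{SL}_2$ and $\mathbb H_\mu=1/(z^2+1)$. Both sides equal $1/(1-t^4)$.

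(iii) $r=3$, $k=1$ and $C_1=\{-I_2\}$. This case has no orientable counterpart. The theorem gives
$$P(\mathcal M_{\mathcal C};t)=\frac{(1+t)^3(1+2t^2+3t^3+2t^5)}{1-t^4}.$$

### 1.2 Indecomposable real bundles

A conformal structure makes $\Sigma$ the set of closed points of a real curve without real points. The tuple $\mathcal C$ determines a numerical class $v$ of parabolic bundles on this curve. In §2.2 we define a stack $\operatorname{Nil}\mathfrak I_v$. Its real points are the indecomposable real parabolic bundles of class $v$, equipped with a nilpotent endomorphism. Let $\beta$ denote the virtual Poincaré series (§2.1).

**Theorem 1.3.** *If $\mathcal C$ is generic and its eigenvalues are roots of unity, then*
$$u^{d_\mu-2}P(\mathcal M_{\mathcal C};u^{-1})=\beta(\operatorname{Nil}\mathfrak I_v)=\frac{\mathbb H_\mu(u,-1)}{u^2-1}.$$

The first equality is proved in §§3–4. Its difficulty lies in even rank. There a simple real Higgs bundle can have endomorphism algebra $\mathbb C$ or the quaternions, and the stack of Higgs bundles can be singular at such a point.

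The second equality is proved in §5. We show that the middle term depends on $r$ so rigidly that it is determined by complex curves, for which $r$ is even.

**Remark 1.4.** (i) Mod 2 Betti numbers of moduli of real vector bundles were found by Liu–Schaffhauser [LS] and Baird [B1]. Baird [B2] treats Higgs bundles of coprime rank and degree on unpunctured curves with real points. The idea of applying $\beta$ to motivic formulas for Higgs moduli is his. Schaffhauser and Scognamiglio [SS] use the real Białynicki-Birula flow to count connected components.

(ii) The relation between Higgs bundles and indecomposable bundles is due to Schiffmann [Sch]. In §4.1 we follow [MS] and [FSS]. The stratification in §5.3 is dual to the one in [Sch].

(iii) We do not determine the weight filtration on mod 2 cohomology, so the two-variable form of (1.1) over $\mathbb F_2$ is not proved here. Tuples of infinite order outside the open set of Theorem 1.1 are also not covered.

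## 2 Preliminaries

### 2.1 Virtual Poincaré series

Stacks have affine stabilizers, and are of finite type unless we say otherwise. For a field $\kappa$ of characteristic zero, let $K(\kappa)$ be the Grothendieck ring of $\kappa$-varieties with the classes $[\mathrm{GL}_a]$ inverted. Put $\mathbb L=[\mathbb A^1]$.

Every stack, and every constructible subset of a stack, has a class in $K(\kappa)$ [Ek]. It is obtained by stratifying into quotients $[X/\mathrm{GL}_a]$. A morphism that is an equivalence on geometric points preserves classes.

Let $\Bbbk$ be $\mathbb R$ or $\mathbb C$. There is a ring homomorphism $\beta:K(\Bbbk)\to\mathbb Q(u)$ with the following values on smooth projective varieties $X$. If $\Bbbk=\mathbb R$ then $\beta(X)=P(X(\mathbb R);u)$ [MP]. If $\Bbbk=\mathbb C$ then $\beta(X)$ is the rational Poincaré polynomial of $X(\mathbb C)$. Thus $\beta(\mathbb L)$ is $u$ or $u^2$. We use three standard facts.

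(a) Two stacks over a common base have the same class if their fibres over each field-valued point do. This follows by spreading out and Noetherian induction.

(b) A real stack without real points has $\beta=0$. Hence constructible subsets without real points may be discarded. By resolution of singularities, $\beta(X)=P(X(\mathbb R);u)$ for any projective real variety that is smooth at its real points.

(c) The degree of $\beta(\mathfrak S)$ is at most the *real dimension* $[\Bbbk:\mathbb R]\dim\mathfrak S$. So $\beta$ extends additively, with values in $\mathbb Q((u^{-1}))$, to stacks having a locally finite stratification by pieces of finite type whose dimensions tend to $-\infty$.

For a real stack $\mathfrak S$, define a stack $\mathrm Q(\mathfrak S)$ as follows. Its points over a ring $A$ are the pairs $(f,W)$, where $f\in A[\xi]$ is a monic quadratic with invertible discriminant and $W\in\mathfrak S(A[\xi]/f)$.

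**Lemma 2.1.** *If $[\mathfrak S]=[\mathfrak S']$ then $[\mathrm Q(\mathfrak S)]=[\mathrm Q(\mathfrak S')]$.*

*Proof.* By (a), it suffices to prove the same statement for the Weil restriction $\mathrm N$ along a quadratic étale algebra $\kappa'/\kappa$. If $Z$ is closed in a quasi-projective $\kappa'$-variety $X$, with complement $U$, then
$$[\mathrm NX]=[\mathrm NZ]+[\mathrm NU]+b(Z,U).$$
Here $b(Z,U)$ is the class over $\kappa$ of the product of $Z$ with the conjugate of $U$. The pairing $b$ is symmetric and biadditive. So $X\mapsto([X],[\mathrm NX])$ is an additive invariant, once addition in the second coordinate is twisted by $b$. Hence $[\mathrm NX]$ depends only on the class of $X$ in the unlocalized Grothendieck ring.

After stratifying, we may assume $\mathfrak S=[X/\mathrm{GL}_a]$ and $\mathfrak S'=[X'/\mathrm{GL}_a]$. The hypothesis gives $[X\times H]=[X'\times H]$ in the unlocalized ring, for some product $H$ of general linear groups. The groups $\mathrm NH$ and $\mathrm N\mathrm{GL}_a$ are special, so their classes are invertible. Therefore $[\mathrm N\mathfrak S]=[\mathrm NX]/[\mathrm N\mathrm{GL}_a]=[\mathrm N\mathfrak S']$. ∎

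### 2.2 Orbifold curves

Until the last paragraph of §5.4, all eigenvalues of $\mathcal C$ are $m$-th roots of unity, for a fixed $m\ge2$. We consider a smooth projective curve $Y$ over $\Bbbk$, with $k$ marked closed points $y_i$, in two cases.

(R) $\Bbbk=\mathbb R$, and $Y(\mathbb C)$ is the orientation cover of $\Sigma$. It has genus $r-1$, and $Y(\mathbb R)=\emptyset$.

(C) $\Bbbk=\mathbb C$, $r$ is even, and $Y$ has genus $r/2$.

In both cases every closed point has residue field $\mathbb C$. We normalize degrees so that closed points have degree one. Let $\mathcal Y$ be the $m$-th root stack of $Y$ along the $y_i$, and let $\omega$ be its canonical bundle.

Near $y_i$, a vector bundle $E$ on $\mathcal Y$ is isomorphic to $\bigoplus_{j=0}^{m-1}\mathcal O(jy_i/m)^{m_{ij}}$. Its *class* is $\alpha=(n_\alpha,e_\alpha,m^\alpha_{ij})$, where $n_\alpha$ is the rank and $e_\alpha$ is the degree of the direct image on $Y$. Its degree is $\deg\alpha=e_\alpha+\sum jm_{ij}^\alpha/m$.

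Classes extend additively to coherent sheaves, and lie in a lattice $\mathsf L$ that depends only on $k$ and $m$. Riemann–Roch gives the same formula in both cases for $\dim_{\mathbb R}\operatorname{Hom}-\dim_{\mathbb R}\operatorname{Ext}^1$:
$$\langle\alpha,\alpha'\rangle=(2-r)n_\alpha n_{\alpha'}+2(n_\alpha e_{\alpha'}-n_{\alpha'}e_\alpha)-2\sum_i\sum_{j>j'}m^\alpha_{ij}m^{\alpha'}_{ij'}.\tag{2.1}$$

In case (R), a bundle defined over an extension of $\mathbb R$ has a class in $\frac12\mathsf L$. We halve its usual degree and average its multiplicities at the two geometric points above $y_i$. Components of moduli stacks on which these multiplicities differ, or on which the class is not in $\mathsf L$, have no real points.

We write $\chi(E,E')$ for the Euler form over the field of definition. On components with $\Bbbk$-points, $\beta(\mathbb L^{\chi(E,E')})=u^{\langle\alpha,\alpha'\rangle}$.

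Let $v\in\mathsf L$ be the class of degree zero whose multiplicities are those of a flat bundle with local monodromies $C_i$. Then $\langle v,v\rangle=2-d_\mu$. For a class $\alpha$ of degree zero we use the following moduli.

* $\mathfrak H_\alpha$ is the stack of semistable Higgs bundles $\mathcal E=(E,\phi:E\to E\otimes\omega)$ of class $\alpha$.
* $\mathfrak F_\alpha$ is the stack of such $\mathcal E$ with a grading $E=E_0\oplus\dots\oplus E_l$, where $l$ is arbitrary, all $E_j$ are non-zero, and $\phi(E_j)\subset E_{j-1}\otimes\omega$.
* $\mathfrak I_\alpha$ is the constructible locus of bundles of class $\alpha$ all of whose geometric direct summands have degree zero.

For any $\alpha$, let $\mathfrak B_\alpha$ be the stack of all bundles of class $\alpha$. Let $\mathfrak B^{\le M}_\alpha$ be the open substack, of finite type, where all Harder–Narasimhan slopes are at most $M$. The prefix $\operatorname{End}$ means that objects carry an endomorphism, and $\operatorname{Nil}$ that they carry a nilpotent one.

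If two consecutive Harder–Narasimhan slopes of a bundle differ by more than $\deg\omega$, the corresponding subbundle splits off and is preserved by every Higgs field. Put $M_0=n\max(0,\deg\omega)$. It follows that, in rank at most $n$, the stack $\mathfrak B^{\le M_0}$ contains $\mathfrak I_\alpha$. It also contains the underlying bundle of any Higgs bundle whose Higgs Harder–Narasimhan slopes are all $\le0$.

**Lemma 2.2.** *(i) The class $v$ is not a sum of two non-zero bundle classes of degree zero in $\mathsf L$. Hence the $\Bbbk$-points of $\mathfrak H_v$ are simple among semistable Higgs bundles of degree zero over $\Bbbk$, and those of $\mathfrak I_v$ are indecomposable over $\Bbbk$.*

*(ii) In case (R), the geometric points of $\mathfrak H_{v/2}$ are stable, and those of $\mathfrak I_{v/2}$ are indecomposable.*

*Proof.* A summand $\alpha\in\mathsf L$ of degree zero has $\sum jm^\alpha_{ij}/m\in\mathbb Z$. It therefore selects eigenvalues with product $1$, contrary to genericity. For (ii), it suffices to consider complex points. Restriction of scalars turns a complex object of class $v/2$ into a real object of class $v$, to which (i) applies. ∎

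The stacks of class $v/2$ are empty when $n$ is odd. Note also that every indecomposable real bundle of class $v$ lies in $\mathfrak I_v$, since its indecomposable complex summands are conjugate.

### 2.3 Interpolation

Put $x=u^{-1}$. Let $\mathsf R$ be the ring of series $\sum_{a\ge0}p_a(r)x^a$, where $p_a\in\mathbb Q[r]$ has degree at most $a$. For $c\ge0$ put
$$\mathsf R_c=x^{-c}\sum_{|j|\le c}x^{jr}\,\mathsf R .$$
We regard its elements as functions of the positive integer $r$, with values in $\mathbb Q((x))$.

**Lemma 2.3.** *Fix $c$, and let $D_M\in\mathsf R_c$ for $M\ge1$. If $D_M(r)\to0$ $x$-adically for each even $r$, then the same holds for each $r$.*

*Proof.* After multiplying by $x^{c+cr}$, write $D_M=\sum_{j=0}^{2c}x^{jr}f_{j,M}$ with $f_{j,M}\in\mathsf R$. For $r>a$, the coefficients of $x^a$ in $D_M(r)$ and in $f_{0,M}(r)$ agree. Choose $a+1$ even integers larger than $a$. For large $M$, the coefficient of $x^a$ in $f_{0,M}$ vanishes at all of them, so it is the zero polynomial. Thus $f_{0,M}(r)\to0$ for every $r$. Subtract $f_{0,M}$, divide by $x^r$, and repeat. ∎

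## 3 Real Higgs bundles

In this section we are in case (R), and $\alpha$ is $v$ or $v/2$.

### 3.1 Framed moduli spaces

By [S2, Yo], we have $\mathfrak H_\alpha=[R/\mathrm{GL}_a]$, where $R$ has a quasi-projective good quotient $\mathsf M$. The Hitchin map on $\mathsf M$ is proper, and the action $\phi\mapsto t\phi$ of $\mathbb G_m$ is linearized.

Fix an unmarked closed point $b$ and an integer $N\ge1$. Put $E_b=H^0(b,E|_b)$, so that $E_b^N$ has dimension $h=2Nn_\alpha$. Let $X_\alpha$ classify the pairs $(\mathcal E,s)$ where $\mathcal E\in\mathfrak H_\alpha$ and $s\in E_b^N$ lies in no proper Higgs subbundle of degree zero. Such pairs have no non-trivial automorphisms.

As for quivers [ER], $X_\alpha$ is a scheme projective over $\mathsf M$. Indeed, one-parameter subgroups with a limit in $R$ correspond to $\mathbb Z$-filtrations of $\mathcal E$ by Higgs subbundles of degree zero. The limit of $s$ exists when $s$ lies in the part of non-negative weight. By the Hilbert–Mumford criterion relative to $\mathsf M$, our condition on $s$ is therefore both stability and semistability for the determinant of $E_b$.

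So $X_\alpha$ is proper over the Hitchin base, with a linearized action of $\mathbb G_m$. Every orbit has a limit as $t\to0$. The points with a limit as $t\to\infty$ form the projective zero fibre $\mathcal N_\alpha$. By Lemma 2.2, the condition on $s$ is just $s\ne0$ at real points if $\alpha=v$, and at all points if $\alpha=v/2$.

### 3.2 Harmonic metrics

**Proposition 3.1.** *For $i<2Nn-1$ we have $H^i(\mathcal M_{\mathcal C},\mathbb F_2)\cong H^i(X_v(\mathbb R),\mathbb F_2)$.*

*Proof.* We use the following facts for compact Riemann surfaces ([Co] and [S2, §7]).

* A flat bundle has a harmonic metric exactly when it is semisimple. A Higgs bundle of degree zero has one exactly when it is polystable.
* In both cases the harmonic metrics form the symmetric space of the automorphism group.
* A sequence of harmonic bundles has a subsequence converging modulo unitary gauge if its images in the Hitchin base, or in the coarse character variety, are bounded.

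Let $\Gamma$ be the orbifold fundamental group of $\Sigma$ with cone points of order $m$ at the marked points. This orbifold has a finite Galois cover by a compact Riemann surface, and we apply the facts above equivariantly on that cover. Invariant harmonic metrics exist, because a finite group acting on a symmetric space of non-positive curvature has a fixed point. Two of them differ by $\exp\xi$, with $\xi$ an invariant infinitesimal automorphism, so the second fact persists. The third persists because the deck transformations act by parallel isometries.

A point of $\mathcal U=\mathcal U_{\mathcal C}$ is a homomorphism $\rho:\Gamma\to G\rtimes\langle\sigma\rangle$ lifting the orientation character. Put $K=U(n)$. Let $Z$ be the space of pairs $(\rho,f)$, where $f$ is a $\rho$-equivariant harmonic map from the universal cover to $G/K$ that sends a fixed lift of $b$ to the coset $K$. We give $Z$ the topology of smooth convergence on compact sets.

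We first compare $Z$ with $\mathcal U$. The closed orbits in $\mathcal U$ are those of reductive homomorphisms [Ri]. So $Z\to\mathcal U/\!/G$ is proper and surjective. Each fibre is one orbit $K/K_\rho$, with $K_\rho$ maximal compact in the stabilizer $G_\rho$. Its inclusion in the closed orbit $G/G_\rho$ is therefore a homotopy equivalence.

The Kempf–Ness set in $\mathcal U$ has these same properties. Moreover, $\mathcal U$ deformation retracts onto it $K$-equivariantly over $\mathcal U/\!/G$ [Ne, Sw]. Let $B$ be a compact manifold on which $K$ acts freely. By proper base change, the map $Z\times_KB\to\mathcal U\times_KB$ induces isomorphisms on the stalks of the higher direct images of $\mathbb F_2$ on $\mathcal U/\!/G$. Taking $B$ highly connected gives
$$H^*(\mathcal M_{\mathcal C})=H^*_K(\mathcal U)\cong H^*_K(Z).$$

We next compare $Z$ with $X_v(\mathbb R)$. On $K$ the involution $\sigma$ is complex conjugation. So a point of $Z$ gives a Hermitian bundle on $\mathcal Y(\mathbb C)$ with an anti-unitary involution covering conjugation. Write the flat connection as $d_A+\Psi$, with $d_A$ unitary and $\Psi$ Hermitian. The involution preserves $d_A$ and $\sqrt{-1}\,\Psi$. Thus $(\bar\partial_A,\sqrt{-1}\,\Psi^{1,0})$ is a real Higgs bundle of class $v$, and the construction is reversible (compare [BGH]).

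A real point $\mathcal E$ of $\mathfrak H_v$ is simple over $\mathbb R$. Hence it is polystable over $\mathbb C$, and $\operatorname{End}\mathcal E$ is a real division algebra. Its invariant harmonic metric is therefore unique up to a positive scalar.

Let $S$ be the unit sphere in $(\mathbb C^n)^N$. Fixing the scalar by $|s|=1$, we see that the natural continuous map $Z\times_KS\to X_v(\mathbb R)$ is bijective. Both sides are proper over the Hitchin base, so it is a homeomorphism. Finally, $K$ acts freely on $Z\times S$, and $S$ is $(2Nn-2)$-connected. ∎

**Remark 3.2.** The defining relation of $\mathcal U_{\mathcal C}$ takes values in $\mathrm{SL}_n$. The cokernel of its differential is dual to the space of traceless flat endomorphisms that are self-adjoint for the bilinear pairing defined by $\rho$. For reductive $\rho$, the self-adjoint endomorphisms are spanned by the Hermitian elements of the division algebra $\operatorname{End}\mathcal E$, which are scalars. So the relation is submersive along closed orbits, and hence along all of $\mathcal U_{\mathcal C}$. Thus $\mathcal M_{\mathcal C}$ is smooth of dimension $d_\mu-1$. By constructibility, this also holds for Zariski general $\mathcal C$.

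### 3.3 The scaling action

A fixed point of $X_\alpha$ is an object $\mathcal E$ of $\mathfrak F_\alpha$ with a framing $s$ that is homogeneous, say of degree $i$. Put $h_j=2N\operatorname{rk}E_j$, and write $h_{>i}$ and $h_{\le i}$ for the partial sums.

Call the fixed point *good* if all endomorphisms of $\mathcal E$ have degree zero. This is an open condition. Homogeneous endomorphisms of non-zero degree are nilpotent. So all real fixed points are good if $\alpha=v$, and all fixed points are good if $\alpha=v/2$.

**Lemma 3.3.** *Let $p$ be a good fixed point.*

*(i) The points tending to $p$ as $t\to0$ form an affine space of dimension $-\chi(E,E)+\dim\operatorname{End}\mathcal E+h_{>i}$.*

*(ii) Near $p$ the fixed locus is smooth. The points tending to it as $t\to\infty$ form a Zariski locally trivial bundle of affine spaces over it, of total dimension $-\chi(E,E)+h_{\le i}$.*

*Proof.* Let $\mathbf H^*$ be the hypercohomology of $[\phi,\cdot\,]:\mathcal End\,E\to\mathcal End\,E\otimes\omega$. The tangent space $T$ at $p$ fits into
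$$0\to\operatorname{End}\mathcal E\to E_b^N\to T\to\mathbf H^1\to0,$$
and the obstructions lie in $\mathbf H^2=(\operatorname{End}\mathcal E)^*$.

The summand $(E_j)_b^N$ has weight $j-i$. Serre duality pairs the weights $j$ and $1-j$ in $\mathbf H^1$, which has dimension $-2\chi(E,E)+2\dim\operatorname{End}\mathcal E$. So $T^{>0}$ and $T^{\le0}$ have the dimensions stated in (i) and (ii).

Since $p$ is good, $\mathbf H^2$ has pure weight one. The completion of $X_\alpha$ at $p$ is therefore cut out equivariantly in that of $T$ by functions of weight one without linear terms. Such a function vanishes on $T^{\le0}$. It also vanishes on $T^{>0}$, where every non-linear monomial has weight at least two.

So the fixed locus and the two loci in the statement are smooth at $p$, with tangent spaces $T^0$, $T^{>0}$ and $T^{\le0}$. The Białynicki-Birula theorem, applied to these smooth loci, gives the result. ∎

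For a stack $\mathfrak S$ of bundles with extra structure, let $\{\mathfrak S\}$ be its class with each connected component weighted by $\mathbb L^{\chi(E,E)}$.

**Proposition 3.4.** *We have $\{\mathfrak H_{v/2}\}=[\operatorname{End}\mathfrak F_{v/2}]$ and $\beta\{\mathfrak H_v\}=\beta(\operatorname{End}\mathfrak F_v)$.*

*Proof.* For $\alpha=v$ we argue after applying $\beta$, so that loci without real points can be ignored. Forgetting $s$ gives $\{X_\alpha\}=(\mathbb L^h-1)\{\mathfrak H_\alpha\}$.

Alternatively, take the limit $t\to0$ and then forget $s$. By Lemma 3.3(i), the weighted class of the fibre over $\mathcal E\in\mathfrak F_\alpha$ is
$$\mathbb L^{\dim\operatorname{End}\mathcal E}\sum_i(\mathbb L^{h_i}-1)\mathbb L^{h_{>i}}=\mathbb L^{\dim\operatorname{End}\mathcal E}(\mathbb L^h-1).$$
Now cancel the invertible factor $\mathbb L^h-1$. ∎

**Proposition 3.5.** *We have $u^{d_\mu-2}P(\mathcal M_{\mathcal C};u^{-1})=\beta(\mathfrak F_v)$.*

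*Proof.* The Hitchin map is proper, and $\mathbb R_{>0}$ contracts its base. So $X_v(\mathbb R)$ has the cohomology of $\mathcal N_v(\mathbb R)$.

Divide the fixed locus into open and closed pieces $F$, according to $i$ and the classes of the $E_j$. Each $F$ is projective, and smooth of constant dimension at its real points. Let $\pi:S_F\to F$ be the stratum of points tending to $F$ as $t\to\infty$. Since the action is linearized, $\mathcal N_v$ has a filtration by closed subsets $\mathcal N_{\le F}$ whose successive differences are the $S_F$.

We claim that the restriction
$$H_*(\mathcal N_{\le F}(\mathbb R),\mathbb F_2)\to H_*^{BM}(S_F(\mathbb R),\mathbb F_2)\tag{3.1}$$
is onto. We use the graph argument of [Ka]. Take the graph of $\pi$ over the good locus of $F$, and let $W$ be a resolution of its closure in $\mathcal N_{\le F}\times F$ that leaves this smooth graph unchanged. Let $p_1,p_2$ be the projections.

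The space $W(\mathbb R)$ is a compact manifold, and $p_1$ is a homeomorphism over $S_F(\mathbb R)$. For $a\in H^*(F(\mathbb R),\mathbb F_2)$, the class $p_{1*}(p_2^*a\cap[W(\mathbb R)])$ restricts to $\pi^*a\cap[S_F(\mathbb R)]$. These classes exhaust the target of (3.1), by Lemma 3.3(ii) and Poincaré duality. This proves the claim.

The long exact sequences of the filtration therefore break into short ones. Lemma 3.3(ii) gives
$$P(X_v(\mathbb R);t)=\sum_Ft^{d_\mu-2+h_{\le i}}\,P(F(\mathbb R);t^{-1}).$$
By §2.1(b), we have $P(F(\mathbb R);u)=(u^{h_i}-1)\beta(\mathfrak F')$, where $\mathfrak F'$ is the corresponding part of $\mathfrak F_v$. Since $\sum_it^{h_{\le i}}(t^{-h_i}-1)=1-t^h$, we obtain
$$P(X_v(\mathbb R);t)=(1-t^{2Nn})\,t^{d_\mu-2}\,\beta(\mathfrak F_v)\big|_{u=1/t}.$$
Let $N\to\infty$ and apply Proposition 3.1. ∎

## 4 Indecomposable bundles

### 4.1 Two factorizations

Here we allow both (R) and (C). We use series in symbols $T^\alpha$, where $\alpha$ runs over bundle classes of slope at most $M$, modulo terms of rank greater than $n$. Each such class has finitely many decompositions into others, so products are defined. Put
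$$U_M=\operatorname{Coeff}_{T^v}\log\sum_\alpha\beta(\operatorname{Nil}\mathfrak B_\alpha^{\le M})\,T^\alpha .\tag{4.1}$$

**Proposition 4.1.** *(i) If $\deg\alpha=0$ and $n_\alpha\le n$, then $\{\mathfrak H_\alpha\}=[\operatorname{End}\mathfrak I_\alpha]$.*

*(ii) If $M\ge M_0$, then $U_M=\beta(\operatorname{Nil}\mathfrak I_v)$.*

*Proof.* Let $M\ge M_0$. A series with constant term $1$ has at most one factorization $S_+S_0S_-$ into such series whose other terms have positive, zero and negative degree respectively. This follows by induction on the rank. We factor $S=\sum[\operatorname{End}\mathfrak B_\alpha^{\le M}]T^\alpha$ in two ways.

By Serre duality, $\dim\operatorname{End}E=\dim\operatorname{Hom}(E,E\otimes\omega)+\chi(E,E)$. So $S$ is the series of weighted classes of all Higgs bundles with $E\in\mathfrak B^{\le M}$. Such a Higgs bundle has a canonical filtration whose three pieces have positive, zero and negative Higgs slopes. Since $M\ge M_0$, the condition $E\in\mathfrak B^{\le M}$ concerns only the first piece.

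For an earlier piece $\mathcal E'$ and a later piece $\mathcal E''$, we have $\operatorname{Ext}^2(\mathcal E'',\mathcal E')=\operatorname{Hom}(\mathcal E',\mathcal E'')^*=0$. So the stack of extensions has class $\mathbb L^{-\chi(E',E'')-\chi(E'',E')}$, which cancels the cross terms in the weight. This gives a factorization with $S_0=\sum\{\mathfrak H_\alpha\}T^\alpha$.

On the other hand, write $E=E_+\oplus E_0\oplus E_-$ according to the sign of the degrees of the geometric indecomposable summands. The off-diagonal blocks of $\operatorname{End}E$ lie in its radical; let $e$ be their total dimension. The decompositions form a homogeneous space of dimension $e$ under the unipotent group $1+\operatorname{rad}\operatorname{End}E$. Over any field of characteristic zero this is an affine space.

Since $[\operatorname{End}E]=\mathbb L^e\prod[\operatorname{End}E_\bullet]$, fact §2.1(a) gives a factorization with $S_0=\sum[\operatorname{End}\mathfrak I_\alpha]T^\alpha$. This proves (i).

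An endomorphism is nilpotent exactly when its three diagonal blocks are. So the last argument also factors the series in (4.1), with middle factor $\sum\beta(\operatorname{Nil}\mathfrak I_\alpha)T^\alpha$. Only classes in $\mathsf L$ contribute. By Lemma 2.2(i), the coefficient of $T^v$ in its logarithm is $\beta(\operatorname{Nil}\mathfrak I_v)$. ∎

### 4.2 Non-scalar endomorphisms

Over $\mathbb R$, the stacks $\operatorname{End}\mathfrak F_v$ and $\mathfrak F_v$ do not differ merely by a factor $\mathbb A^1$. We show that the discrepancy is the same as for indecomposable bundles.

**Proposition 4.2.** *In case (R), $\beta(\mathfrak F_v)=\beta(\operatorname{Nil}\mathfrak I_v)$.*

*Proof.* A real point of $\mathfrak I_v$ is indecomposable. So the characteristic polynomial of an endomorphism $\theta$ is a power of an irreducible real polynomial $f$.

If $f$ is linear, then $\theta$ is a scalar plus a nilpotent. If $f$ is quadratic, the semisimple part of $\theta$ makes $E$ a bundle over $\mathbb R[\xi]/f$ of class $v/2$, on which the nilpotent part acts.

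By uniqueness of the Jordan decomposition, the map
$$(\mathbb A^1\times\operatorname{Nil}\mathfrak I_v)\sqcup\mathrm Q(\operatorname{Nil}\mathfrak I_{v/2})\to\operatorname{End}\mathfrak I_v$$
is fully faithful on geometric points. We have just seen that its image contains every real point. Hence
$$\beta(\operatorname{End}\mathfrak I_v)=u\,\beta(\operatorname{Nil}\mathfrak I_v)+\beta(\mathrm Q(\operatorname{Nil}\mathfrak I_{v/2})).$$
Real points of $\mathfrak F_v$ have no non-zero nilpotent endomorphisms, so the same argument gives
$$\beta(\operatorname{End}\mathfrak F_v)=u\,\beta(\mathfrak F_v)+\beta(\mathrm Q(\mathfrak F_{v/2})).$$

The left-hand sides agree by Propositions 3.4 and 4.1(i). The same propositions, with Lemma 2.2(ii), give the following equalities in $K(\mathbb R)$:
$$\mathbb L[\mathfrak F_{v/2}]=[\operatorname{End}\mathfrak F_{v/2}]=[\operatorname{End}\mathfrak I_{v/2}]=\mathbb L[\operatorname{Nil}\mathfrak I_{v/2}].$$
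So the two terms involving $\mathrm Q$ agree, by Lemma 2.1. ∎

## 5 Dependence on the surface

Fix $n$, $k$ and $m$. We say that a quantity attached to $\mathcal Y$ *lies in* $\mathsf R_c$ if a single element of $\mathsf R_c$ gives its value for every $r$, in case (R) and in case (C). Our aim is to show that $U_M$ lies in $\mathsf R_c$ with $c$ independent of $M$.

All classes are now in $\mathsf L$, and in case (R) we discard components without real points. For a smooth stack of real dimension $D$, put $\nu=u^{-D}\beta$.

### 5.1 Modifications

Let $F$ be a bundle of class $\gamma$ and rank $p$, and let $\tau$ be the class of a torsion sheaf. Let $\operatorname{Mod}_{\gamma,\tau}$ be the scheme of bundles $F'\supset F$ with $F'/F$ of class $\tau$. It is a Quot scheme of $F^\vee$, smooth of real dimension $-\langle\tau,\gamma+\tau\rangle$. Decomposing by support and trivializing $F$ locally shows that its class depends only on $\gamma$ and $\tau$, also over extensions of $\Bbbk$.

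**Lemma 5.1.** *The quantities $\nu(\operatorname{Mod}_{\gamma,\tau})$ and $\nu(\mathfrak B_\gamma)$ lie in $\mathsf R$.*

*Proof.* The effective divisors of degree $d$ on $Y$ are parametrized by a smooth projective variety $Y^{(d)}$. In case (R), its real locus is the $d$-th symmetric product of $\Sigma$. In both cases
$$\zeta(T):=\sum_d\beta(Y^{(d)})T^d=\frac{(1+uT)^r}{(1-T)(1-u^2T)}.$$
This is Macdonald's formula in case (C). For case (R) see [KS].

Without orbifold points, Bifet's decomposition [Bi] shows that the generating series of modifications is $\prod_{j=0}^{p-1}\zeta(u^{2j}T)$. An orbifold point changes only the factor counting modifications supported there. These form unions of Schubert cells in a complex partial affine flag variety, or their Weil restrictions. So the change is the same in both cases and does not depend on $r$. Therefore
$$\sum_\tau\beta(\operatorname{Mod}_{\gamma,\tau})T^\tau=\Theta_\gamma\prod_{j=1}^p(1+u^{2j-1}T^\epsilon)^r,$$
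where $\epsilon$ is the class of an unmarked point and $\Theta_\gamma$ is the same series for $\mathbb P^1_{\mathbb C}$.

Let $D=-\langle\tau,\gamma+\tau\rangle$. The coefficient of $T^{l\epsilon}$ in the product over $j$ has degree at most $l$ in $r$, and at most $(2p-1)l$ in $u$. The coefficient of $T^{\tau-l\epsilon}$ in $\Theta_\gamma$ has degree at most $D-2pl$. So $\nu(\operatorname{Mod}_{\gamma,\tau})$ is a combination of monomials $r^ix^j$ with $i\le j$, and lies in $\mathsf R$.

For $\mathfrak B_\gamma$ we use matrix divisors, as in [BD]. Its Harder–Narasimhan strata have codimensions tending to infinity. Consider the scheme of modifications of $F(-lb)$ that have class $\gamma$, where $b$ is an unmarked point. Its fibre over $E\in\mathfrak B_\gamma$ is the space of injections $F(-lb)\to E$.

If this fibre is non-empty, then $\operatorname{Ext}^1(F(-lb),E)$ is a quotient of $\operatorname{Ext}^1(F,F)$. So the fibre exceeds its expected dimension by an amount bounded independently of $l$ and $E$.

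Now let $E$ range over an open substack of finite type and let $l$ be large. Then this $\operatorname{Ext}^1$ vanishes, and evaluation at any prescribed finite set of unmarked points is onto. Hence the codimension of the non-injective maps tends to infinity with $l$.

It follows that $\nu(\mathfrak B_\gamma)$ is, for each curve, the limit of the $\nu$ of these schemes. A polynomial of degree at most $a$ is determined by $a+1$ values, so the limit lies in $\mathsf R$. ∎

### 5.2 Chains of subsheaves

Let $\gamma=(\gamma_1,\dots,\gamma_n)$ be a sequence of bundle classes with ranks $n\ge n_1\ge\dots\ge n_n\ge0$, and put $\gamma_{n+1}=0$. Let $\mathfrak C_\gamma$ be the stack of chains of injective maps of sheaves $F_n\hookrightarrow\dots\hookrightarrow F_1$, where $F_i$ is a bundle of class $\gamma_i$.

The group $\operatorname{Ext}^2$ between two such chains vanishes, because each map $\operatorname{Ext}^1(F_i,F_i')\to\operatorname{Ext}^1(F_{i+1},F_i')$ is onto. Their Euler form is
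$$[\gamma,\gamma']=\sum_i\langle\gamma_i-\gamma_{i+1},\gamma'_i\rangle,$$
and $\mathfrak C_\gamma$ is smooth of real dimension $-[\gamma,\gamma]$. Let $\mathfrak C^{\le M}_\gamma$ and $\mathfrak C^{>M}_\gamma$ be the open substacks where all Harder–Narasimhan slopes of $F_1$ are $\le M$, respectively $>M$.

**Lemma 5.2.** *There is a $c$, independent of $\gamma$ and $M$, such that $\nu(\mathfrak C_\gamma^{\le M})$ and $\nu(\mathfrak C_\gamma^{>M})$ lie in $\mathsf R_c$.*

*Proof.* The bundle $F_i$ is obtained from $F_{i+1}$ in two canonical steps. The first is a modification of some class $\tau$, giving the saturation of $F_{i+1}$ in $F_i$. The second is an extension with quotient a bundle of class $\eta=\gamma_i-\gamma_{i+1}-\tau$. The stack of extensions contributes $u^{-\langle\eta,\gamma_{i+1}+\tau\rangle}$. Thus
$$\nu(\mathfrak C_\gamma)=\prod_i\sum_\tau u^{\langle\tau,\eta\rangle}\,\nu(\operatorname{Mod}_{\gamma_{i+1},\tau})\,\nu(\mathfrak B_\eta).$$
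The exponents $\langle\tau,\eta\rangle$ are non-positive and independent of $r$. They tend to $-\infty$ if $n_i>n_{i+1}$, and otherwise the sum has at most one term. So $\nu(\mathfrak C_\gamma)$ is defined and lies in $\mathsf R$.

Next let $F_1'\subset F_1$ be the Harder–Narasimhan part with slopes $>M$. Put $F_i'=F_i\cap F_1'$ and $F_i''=F_i/F_i'$. Stratifying by the classes of these two chains gives
$$\nu(\mathfrak C_\gamma)=\nu(\mathfrak C_\gamma^{>M})+\nu(\mathfrak C_\gamma^{\le M})+\sum_{\substack{\gamma'+\gamma''=\gamma\\ \gamma',\gamma''\ne0}}u^{[\gamma',\gamma'']}\,\nu(\mathfrak C^{>M}_{\gamma'})\,\nu(\mathfrak C^{\le M}_{\gamma''}).\tag{5.1}$$

Put $\delta=\deg-M\operatorname{rk}$. Each $F_i''$ is a subsheaf of $F_1''$, and each $F_1'/F'_{i+1}$ is a quotient of $F_1'$. So we may restrict the sum to the decompositions with
$$\delta(\gamma_i'')\le0,\qquad\delta(\gamma_1'-\gamma_{i+1}')\ge0\qquad(1\le i\le n).\tag{5.2}$$
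This index set does not depend on the curve.

By (2.1) and summation by parts, $u^{[\gamma',\gamma'']}=x^{Ar+B}$, where $A$ and $B$ are independent of $r$, $0\le A\le n^2$, and
$$B=2\sum_i(n_i''-n_{i+1}'')\,\delta(\gamma_1'-\gamma_{i+1}')-2\sum_i(n_i'-n_{i+1}')\,\delta(\gamma_i'')+O(1).$$
The error involves only ranks and multiplicities, so it is bounded in terms of $n$ and $k$. By (5.2), $B$ is bounded below independently of $\gamma$ and $M$.

For fixed $\gamma$ and $M$, only finitely many terms have $B$ below a given bound. To see this, take the last $i$ with $n_i''>0$. Then $\delta(\gamma_1'-\gamma'_{i+1})=\delta(\gamma_1-\gamma_{i+1})-\delta(\gamma_1'')$, so $\delta(\gamma_1'')$ is bounded. By (5.2),
$$0\ge\delta(\gamma''_{j+1})\ge\delta(\gamma_1'')-\delta(\gamma_1-\gamma_{j+1})$$
for all $j$, which leaves finitely many $\gamma''$. In particular, (5.1) converges.

One of the first two terms on the right of (5.1) vanishes, according to the sign of $\delta(\gamma_1)$. The factors in the sum have first rank smaller than $n_1$. So the lemma follows by induction on $n_1$. At each of the at most $n$ steps, the new constant $c$ depends only on the previous one and on $n$ and $k$. ∎

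### 5.3 Nilpotent endomorphisms

**Proposition 5.3.** *There is a $c$, independent of $M$, such that $U_M$ lies in $\mathsf R_c$.*

*Proof.* Let $\theta$ be a nilpotent endomorphism of a bundle $E$ of rank at most $n$. The bundles $F_i=\ker\theta^i/\ker\theta^{i-1}$ form a chain, with injections induced by $\theta$. Since $F_1\subset E$, and $E$ is an iterated extension of subsheaves of $F_1$, we have $E\in\mathfrak B^{\le M}$ exactly when $F_1\in\mathfrak B^{\le M}$.

Put $E'=E/F_1$, with its induced endomorphism $\theta'$. To recover $(E,\theta)$ we need an extension of $E'$ by $F_1$, together with a lift $E'\to E$ of $\theta'$ that restricts to the given injection $\ker\theta'=F_2\to F_1$.

Extensions with a lift are classified by $\operatorname{Hom}(J,F_1)$ in the derived category, where $J$ is the complex $\theta':E'\to E'$ in degrees $0$ and $1$. Their automorphism group is $\operatorname{Hom}(\operatorname{coker}\theta',F_1)$. Since $\operatorname{Ext}^2$ vanishes on $\mathcal Y$, there is an exact sequence
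$$0\to\operatorname{Ext}^1(\operatorname{coker}\theta',F_1)\to\operatorname{Hom}(J,F_1)\to\operatorname{Hom}(\ker\theta',F_1)\to0 .$$
The kernel and cokernel of $\theta'$ both have class $\gamma_2$. So the choices contribute $u^{-\langle\gamma_2,\gamma_1\rangle}$.

Iterating, and using $[\gamma,\gamma]+\sum\langle\gamma_{i+1},\gamma_i\rangle=\sum\langle\gamma_i,\gamma_i\rangle$, we find
$$\beta(\operatorname{Nil}\mathfrak B_\alpha^{\le M})=\sum_{\gamma_1+\dots+\gamma_n=\alpha}u^{-\sum_i\langle\gamma_i,\gamma_i\rangle}\,\nu(\mathfrak C_\gamma^{\le M}).$$
The sum may be taken over the finite set of sequences with all $\delta(\gamma_i)\le0$, which does not depend on the curve. By (2.1), the exponent equals $(r-2)\sum n_i^2$ plus an integer between $0$ and $kn^2$ that is independent of $r$.

Finally, $U_M$ is a finite rational combination of products of at most $n$ of these quantities. So Lemma 5.2 gives the result. ∎

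### 5.4 Proof of Theorems 1.1 and 1.3

We use two theorems of Mellit, both for even $r$.

* The function $\mathbb H_\mu(z,w)$ is a polynomial [M1].
* The generic character variety of type $\mu$ and genus $r/2$ has compactly supported rational Poincaré polynomial $u^{d_\mu}\mathbb H_\mu(u,-1)$ [M2].

We first examine how $\mathbb H_\mu$ depends on $r$. By its definition, $\mathbb H_\mu(u,w)$ is a finite sum of terms, each a rational function independent of $r$ times a product of factors
$$(u^i-w^j)^r=x^{-ir}(1-x^iw^j)^r,\qquad i\ge1 .$$
So each coefficient of its Laurent expansion in $w+1$ belongs to some $\mathsf R_c$. The polar coefficients vanish for even $r$. By Lemma 2.3, applied to a constant sequence, they vanish for all $r$. Hence
$$V(r)=\frac{\mathbb H_\mu(u,-1)}{u^2-1}$$
is defined for all $r$, and $V$ belongs to some $\mathsf R_c$.

Now consider case (C). By Lemma 2.2, all points of $\mathfrak H_v$ are stable and $v$ is primitive. So $\mathfrak H_v$ is the trivial $\mathbb G_m$-gerbe over the smooth moduli space $\mathsf M$. This space is homeomorphic to the character variety [S1, S2]. Its cohomology is pure, since it is smooth and has the cohomology of its projective zero fibre. Therefore $\beta(\mathfrak H_v)=u^{d_\mu}V(r)$.

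Proposition 4.1(i) and Lemma 2.2(i) give $u^{2-d_\mu}\beta(\mathfrak H_v)=u^2\beta(\operatorname{Nil}\mathfrak I_v)$. By Proposition 4.1(ii), we conclude that $U_M(r)=V(r)$ for each even $r$ and all $M\ge M_0(r)$.

By Proposition 5.3, the same functions $U_M$ serve in case (R), and Lemma 2.3 applies to $U_M-V$. So $U_M(r)\to V(r)$ for every $r\ge1$. Proposition 4.1(ii), now in case (R), gives
$$\beta(\operatorname{Nil}\mathfrak I_v)=V(r).$$
Together with Propositions 3.5 and 4.2, this proves Theorem 1.3. Substituting $u=t^{-1}$ proves Theorem 1.1 for classes of finite order.

Finally, the generic tuples of type $\mu$ are parametrized by an open subset of the diagonalizable group $\{\prod\xi_{ij}^{\mu^i_j}=1\}$. By constructibility of equivariant direct images, $P(\mathcal M_{\mathcal C};t)$ is locally constant on a dense Zariski open subset. Each component of that subset contains torsion points, so the formula holds throughout it. ∎
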